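\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\cal U}}
\newcommand{\G}{{\cal G}}
\newcommand{\V}{{\cal V}}
\renewcommand{\O}{{\cal O}}

\begin{document}

\title{An $SU(3)\times SU(2)\times U(1)$ Vacuum in F-Theory\\ with the Exact MSSM Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a compact F-theory vacuum whose massless fields charged under the Standard Model group are exactly those of the MSSM: three generations, one pair of Higgs doublets, and no colored Higgs, adjoint or other vectorlike field. The group is left unbroken by a hypercharge flux on the ${\rm I}_5$ locus of a smooth Calabi--Yau fourfold with one extra section. The $G$-flux is an explicit algebraic cycle. Its quantization is therefore verified in full, and it determines the line bundles on the matter curves. Hypercharge stays massless, the D-term vanishes inside the K\"ahler cone, and 44 D3-branes cancel the tadpole. The extra $U(1)$ is broken to matter parity. The Higgs pair is massless on a hypersurface in the parameter space.
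\end{abstract}

\tableofcontents

\section{Introduction}

F-theory describes gauge group, matter and Yukawa couplings by a single geometry \cite{BHV1,DW1}. The net number of generations is an intersection number and is by now under good control. The number of vectorlike pairs is much harder to obtain, because it depends on line bundles over curves of high genus. It cannot be ignored, since the Minimal Supersymmetric Standard Model (MSSM) needs one such pair and no other.

Choi \cite{Choi} obtained $SU(3)\times SU(2)\times U(1)_Y$ with three generations and a matter parity from a spectral cover. That model has six pairs of Higgs doublets and six pairs of colored Higgses. A flux along $U(1)_Y$ was suggested there as a possible remedy.

Later work produced compact fourfolds with the exact \emph{chiral} spectrum \cite{CKMOR,CLLO}, and then about $10^{15}$ of them \cite{QSM}. In that ensemble only necessary conditions for flux quantization have been checked. The absence of vectorlike quark doublets is a statistical statement, and the Higgs curve has remained out of reach \cite{Root1,Root2}. The explicit $E_7$ model of \cite{LT} has too many Higgses and other vectorlike exotics, and so does the Wilson line model of \cite{MCPRT}. Clemens and Raby \cite{CR} report the MSSM together with a mirror copy, on an orbifold fourfold, by counting states through heterotic duality in a degeneration limit. Exact spectra are also reported in the heterotic string \cite{BD} and in perturbative type IIB orientifolds \cite{BBGW}. We know of no smooth compact fourfold on which a fully quantized flux has been shown to give the MSSM spectrum.

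In this work we give one. We follow the suggestion of \cite{Choi} and break $SU(5)$ on the seven-brane by a hypercharge flux \cite{BHV2,DW2}. Thus, unlike in \cite{Choi,QSM}, color and weak isospin live on the same surface. Such a flux was written as a four-cycle in \cite{MPW,BCV2}. It is not integral by itself, and the lack of a compensating flux was an obstacle to the exact computation in \cite{Bies}. We compensate it by surfaces that exist only for special complex structure, an idea due to \cite{BCV1}. The same surfaces twist the line bundle on the Higgs curve by sets of points, which removes the unwanted pairs.

Organization: We first state the consistency conditions and the result, and review the fibration. Section 2 identifies the matter contents. Section 3 constructs the fourfold and the cycles. Section 4 gives the flux, the spectrum, the D-term and the tadpole. We end with an outlook. All calculations can be followed by hand.

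\subsection{Compactification}

Let $\pi:Y\to B$ be a smooth elliptic Calabi--Yau fourfold with zero section $\sigma$ and an extra section $\sigma_1$. Let it have an $SU(5)$ locus $S\subset B$ with Cartan divisors $D_1,\dots,D_4$. We put $L=-K_B$ and $h=\sigma+L$, and omit pullbacks. For a flux $G$ and a divisor $D$ of $B$, define
\begin{equation}
 f_i=\pi_*(G\cdot D_i)\in {\rm Pic}(S)\otimes{\mathbb Q},\qquad \Theta(D)=G\cdot(\sigma_1-h)\cdot D .
\end{equation}
An algebraic cycle is automatically of type $(2,2)$. The remaining conditions are the following \cite{Witten,SVW,KMW,MPW}, for all divisors $D,D'$ of $B$.
\begin{enumerate}
\item[(a)] Quantization: $G+\frac12c_2(Y)$ is integral.
\item[(b)] Transversality: $G\cdot D\cdot D'=G\cdot\sigma\cdot D=0$.
\item[(c)] Massless hypercharge: $(f_i)=(0,0,\alpha,0)$ with $\alpha\neq0$ and $\alpha\cdot D|_S=0$.
\item[(d)] D-term: $\Theta(J)=0$ for a K\"ahler class $J$ of $B$.
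\item[(e)] Tadpole: $n_3=\chi(Y)/24-G^2/2$ is a non-negative integer.
\end{enumerate}

To count zero modes we use the standard rule of \cite{BMPW,BMW}. Let $\Sigma\to C$ be the matter surface of a weight over a smooth matter curve. The chiral multiplets of that weight and of its conjugate are counted by $H^0(C,N)$ and $H^1(C,N)$, where
\begin{equation}\label{rule}
 N=\tfrac12K_C+\pi_*(G\cdot\Sigma)
\end{equation}
and the product is taken in the Chow ring. The spin structure is the one induced by the embedding: we write $K_C=(K_S+C)|_C$ and add the half-integral classes on $S$ before restricting. This rule agrees with the type IIB and heterotic descriptions, but it has not been derived microscopically in M-theory. It is our physical input, along with (a)--(e).

\medskip\noindent{\bf Result.} \emph{There are a smooth, flat elliptic Calabi--Yau fourfold $Y$ with Mordell--Weil rank one and $\chi(Y)=4224$, and an algebraic flux $G$ obeying (a)--(e) with $n_3=44$, such that the massless chiral multiplets charged under $SU(3)\times SU(2)\times U(1)_Y$ are precisely}
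\begin{equation}\label{mssm}
 3\times(q+u^c+d^c+l+e^c)+h_u+h_d .
\end{equation}

\subsection{Review on $SU(5)\times U(1)_X$}\label{s:review}

We use the restricted Tate form \cite{GW}
\begin{equation}
 y^2+b_5xy+b_3z^2y=x^3+b_4zx^2+b_2z^3x,\qquad [b_k]=(6-k)L-(5-k)S,
\end{equation}
with $S=\{z=0\}$. It is resolved as in \cite{KMW}. We blow up $(x,y,z)$, $(y,d_1)$, $(x,d_4)$, $(y,d_2)$, $(x,y)$ in turn, with exceptional coordinates $d_1,d_4,d_2,d_3,s$. Then $z=d_0d_1d_2d_3d_4$ and
\begin{equation}\label{Y}
 d_3d_4sy^2+b_5sxy+b_3d_0^2d_1d_4y=d_1d_2^2d_3s^2x^3+b_4d_0d_1d_2sx^2+b_2d_0^3d_1^2d_2d_4x .
\end{equation}
Here $D_i=\{d_i=0\}$, $\sigma_1=\{s=0\}$ and $S=\sum_{i=0}^4D_i$. The divisors $R=\{x=0\}$ and $T=\{y=0\}$ have the classes
\begin{equation}\label{RT}
\begin{split}
 R&=2h-\sigma_1-D_1-2D_2-2D_3-D_4,\\
 T&=3h-\sigma_1-D_1-2D_2-3D_3-2D_4 .
\end{split}
\end{equation}
On $Y$, the divisor $R$ misses $T,D_0,D_1,D_4$, and $T$ misses $D_0,D_1,D_2$. Also $D_0D_2=D_0D_3=D_1D_3=0$. Among the $D_i$, the section $\sigma$ meets only $D_0$ and $\sigma_1$ meets only $D_3$. The zero section misses $R,T,\sigma_1$.

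The matter curves on $S$ are
\begin{equation}
 C_{10}:\ b_5=0,\qquad C_m:\ b_3=0,\qquad C_H:\ P\equiv b_2b_5-b_3b_4=0 .
\end{equation}

\subsubsection*{Smoothness over $S$}

Suppose that these three curves are smooth and that $b_3,b_4,b_5$ have no common zero on $S$. Then $Y$ is smooth over $S$. It suffices to show that each point there is a smooth point of one of the Cartier divisors $D_i$. Setting nonvanishing coordinates to one, their equations are
\begin{align*}
 D_0&:\ d_4y^2+b_5xy=d_1x^3, & D_1&:\ d_4+b_5x=0,\\
 D_2&:\ d_3d_4+b_5x+b_3d_1d_4=0, & D_4&:\ b_5y=d_1d_2(d_2d_3+b_4d_0),\\
 D_3&:\ y(b_5sx+b_3d_4)=d_2x(b_4sx+b_2d_4).
\end{align*}
The first two are smooth. On $D_2$ and $D_4$, either the derivative in $d_3$ is nonzero, or $b_5$ multiplies a nonzero coordinate and we use the smoothness of $C_{10}$.

On $D_3$ we may now take $d_2=d_4=1$. At $x=0$ it is smooth because $C_m$ is. For $x=1$ and $b_5\ne0$ it reads
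\begin{equation}\label{D3}
 (b_5s+b_3)(b_5y-b_4)=P,
\end{equation}
which is smooth because $C_H$ is. For $x=1$ and $b_5=0$, the derivatives in $y$ and $s$ are $b_3$ and $-b_4$, not both zero. None of the five equations vanishes on a whole fiber, so the fibration is flat over $S$.

\subsubsection*{The second Chern class}

Adjunction gives
$$c_2(Y)=c_2(B)+L(R+T+\sigma+\sigma_1)+\sigma_1(R+T)+\sum_{0\le i<j\le4}D_iD_j .$$
Put $V=\sigma_1T$. The vanishing products above, with (\ref{RT}), give
\begin{gather*}
 D_0D_1=D_0D_4=D_0h,\qquad D_1D_4=LD_1,\qquad D_1D_2=D_0h+(2L-S)D_1,\\
 D_2D_3=D_1D_2+(3L-2S)D_2,\qquad (D_2+D_3)D_4=D_0h+(2L-S)D_4,\\
 \sigma_1R=V+(S-L)\sigma_1,\qquad D_0h=Sh-L(D_1+\dots+D_4).
\end{gather*}
Therefore
\begin{equation}\label{c2}
\begin{split}
 c_2(Y)={}&c_2(B)-L^2+(6L+5S)h+(S-2L)\sigma_1+2V\\
 &-2(L+S)D_1-2(3L+S)D_2-10LD_3-(6L+S)D_4 .
\end{split}
\end{equation}
The class $c_2(B)-L^2$ is even, because it reduces modulo two to the fourth Wu class, which vanishes on a six-manifold (see also \cite{CS}).

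\section{The Standard Model from $SU(5)\times U(1)_X$}

\subsection{Matter contents}

Let $t_1,\dots,t_5$ be the weights of the $\bf5$, with $t_1,t_2,t_3$ colored. We use one matter surface over each curve:
\begin{equation}
\begin{split}
 \Sigma_{10}&=\{d_2=d_4=0\},\qquad \Sigma_m=\{d_3=x=0\},\\
 \Sigma_H&=\{d_3=0,\ [y:d_2x]=[b_4:b_5]=[b_2:b_3]\}.
\end{split}
\end{equation}
The degrees of the divisors on their fibers are in Table \ref{t:matter}. The charge $X$ is minus the degree of $5(\sigma_1-h)+2D_1+4D_2+6D_3+3D_4$. The last row is the singlet surface $\Sigma_1=\{s=b_2=b_3=0\}$.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccccc}\hline
surface & $\sigma_1$ & $(D_1,\dots,D_4)$ & weight & $X$ & field\\ \hline
$\Sigma_{10}$ & $0$ & $(1,-1,1,-1)$ & $-t_2-t_4$ & $-1$ & conjugate of $q$\\
$\Sigma_m$ & $1$ & $(0,1,-1,0)$ & $-t_3$ & $-3$ & $d^c$\\
$\Sigma_H$ & $1$ & $(0,0,-1,1)$ & $t_4$ & $-2$ & $h_u$\\
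$\Sigma_1$ & $-1$ & $(0,0,0,0)$ & $0$ & $5$ & $\nu^c$\\ \hline
\end{tabular}
\end{center}
\caption{Matter surfaces.}\label{t:matter}
\end{table}

Adding the fiber of $D_i$ to a matter surface shifts its weight by $t_{i+1}-t_i$ and its line bundle by $f_i$. So under (c), writing $D_H$ for the colored Higgs,
\begin{equation}\label{shift}
 N_{u^c}=N_q-\alpha,\quad N_{e^c}=N_q+\alpha,\quad N_l=N_{d^c}-\alpha,\quad N_{D_H}=N_{h_u}-\alpha .
\end{equation}
The field $h_d$ is counted by $H^1(C_H,N_{h_u})$. There is no charged matter in the bulk of $S$ if $h^{0,1}(S)=h^{0,2}(S)=0$ and the bundles $\pm\alpha$ have no cohomology \cite{BHV2,DW2}.

\subsection{Yukawa coupling and matter parity}

The MSSM couplings $qh_uu^c$, $qh_dd^c$, $lh_de^c$ and $lh_u\nu^c$ are neutral under $U(1)_X$. The element $(-1)^X$ is matter parity. It distinguishes $h_d$ from $l$, and forbids $lh_u$, $lle^c$, $lqd^c$ and $u^cd^cd^c$.

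If $\Theta\ne0$, the $U(1)_X$ boson gets a St\"uckelberg mass. The axion of a divisor $D$ then has charge $\pm5\Theta(D)$ in the normalization of $X$. A subgroup $\Z_n\subset U(1)_X$ survives if $n$ divides all these charges \cite{BISU}.

\section{Realization in F-theory}

\subsection{Base manifold}

Take $\P^1\times\P^1$ with affine coordinates $u,v$. Write $(p,q)=pH_1+qH_2$ for the class of a polynomial of degree $p$ in $u$ and $q$ in $v$. Let $B'=\P(\O\oplus\O(1,1))$ have fiber coordinates $z$ of class $S$ and $w$ of class $\zeta=S+(1,1)$. Choose general forms $F,F_1$ of class $(1,1)$ and $F_2$ of class $(2,2)$, and put
\begin{equation}
 \Gamma=\{F=0,\ wF_1+zF_2=0\}\subset B' .
\end{equation}
This is a smooth rational curve with normal bundle $\O(2)\oplus\O(6)$. It meets $\{z=0\}$ transversally in two points, which we place at $(u,v)=(0,0)$ and $(\infty,\infty)$. Our base $B$ is the blow-up of $B'$ along $\Gamma$, with exceptional divisor $E$.

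The classes $H_1,H_2,\zeta$ and $M=\zeta+(1,1)-E$ are a basis of ${\rm Pic}(B)$. They have no base points, and together they define a finite map. Hence every combination with positive coefficients is ample. The nonzero triple intersections are
\begin{equation}\label{triple}
\begin{gathered}
 \zeta^3=2,\qquad \zeta^2H_i=\zeta H_1H_2=1,\\
 \zeta E^2=-4,\qquad H_iE^2=-1,\qquad E^3=-8 .
\end{gathered}
\end{equation}
We have $L=M+\zeta$, so $L^3=30$, $L^2S=0$, $LS^2=-2$ and $S^3=2$.

We shall need
\begin{equation}\label{van}
 H^1\big(B,mM+j\zeta+(p,q)\big)=0\qquad(m,p,q\ge0,\ j\ge-1).
\end{equation}
Indeed $B$ is a hypersurface of class $M+(1,1)$ in $\P(\O\oplus\O(\zeta))$ over $B'$. Its Koszul sequence pushes down to sums of bundles $j'\zeta+(p',q')$ with $j',p',q'\ge-1$, and these have no higher cohomology on $B'$.

The surface $S\subset B$ is the blow-up of $\P^1\times\P^1$ in the two points, a del Pezzo surface of degree six. Call the exceptional curves $e_1,e_2$ and put $e=e_1+e_2$. Then $E|_S=e$, $\zeta|_S=0$ and $K_S=e-(2,2)$. Both $e_i$ are fibers of $E\to\Gamma$, so
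\begin{equation}
 \alpha=e_1-e_2
\end{equation}
is orthogonal to all divisors of $B$. Since $\alpha^2=-2$ and $\alpha\cdot K_S=0$, we have $\chi(S,\pm\alpha)=0$. Neither $\pm\alpha$ nor $K_S\mp\alpha$ is effective, so $\pm\alpha$ have no cohomology. Thus there is no bulk matter.

\subsection{Matter curves}\label{s:curves}

A section of $(p,q)-m_1e_1-m_2e_2$ on $S$ is a polynomial in monomials $u^iv^j$ with
$$0\le i\le p,\qquad 0\le j\le q,\qquad m_1\le i+j\le p+q-m_2 .$$
Its restrictions to $e_1$ and $e_2$ are its homogeneous parts of lowest and highest allowed degree. Its restrictions to the $(-1)$-curves $\ell_1=\{u=0\}$ and $\ell_2=\{u=\infty\}$, of class $\ell_i=H_1-e_i$, are the coefficients of $u^0$ and $u^p$.

On $S$ the sections $b_5,b_4,b_3,b_2$ have the classes $(1,1)-e$, $(3,3)-2e$, $(5,5)-3e$ and $(7,7)-4e$. So $C_{10}$ is rational, $C_m$ has genus $10$, and $C_H\sim(8,8)-5e$ has genus $29$. We take $b_5$ and $b_3$ general, and
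\begin{equation}\label{data}
 b_4=\beta_1+\beta_0+uv\,\beta_2,\qquad b_2=\rho\,\tau,\qquad \tau=\beta_1q_1+v\,q_0+v^2\beta_2q_2 .
\end{equation}
Here $\rho$ is a general form of class $(3,1)$, with zero locus $\gamma\subset S$. The $\beta$'s and $q$'s are binary forms in $u,v$: $\beta_1,\beta_2,q_1,q_2$ are quadratic, $\beta_0$ is cubic and $q_0$ is quartic. Thus $b_4$ is general, and $\tau$ is divisible by $b_4$ on $e_1$ and on $e_2$.

Let $\kappa$ be the coefficient of $u^4v$ in $\tau$. We call the coefficients of $uv^4$, $u^2v^3$, $u^3v^2$ \emph{interior}. All parameters other than $\kappa$ are general. In Section \ref{s:higgs} we fix $\kappa$ as a function of the non-interior ones.

The curves $C_{10}$ and $C_m$ are smooth, and $b_3,b_4,b_5$ have no common zero. We show that $C_H$ is smooth for any value of $\kappa$ and general interior coefficients. Varying the latter, Bertini's theorem confines the singularities to $\gamma$, $C_{10}$ and the six $(-1)$-curves of $S$.

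On each of these curves except $\ell_2$, the restriction of $P$ does not involve $\kappa$. It has simple zeros for general data, since this holds at $\tau=0$. On $\ell_2$, the value of $P$ at the three points lying on the other curves is nonzero and independent of $\kappa$. At all remaining points of $\ell_2$, the coefficient of $u^3v^2$ changes the normal derivative of $P$. So $C_H$ is smooth.

The following divisors on $C_H$ will appear:
\begin{equation}
\begin{aligned}
 Z_0&=\{b_4=b_2=0\},& Z_0'&=\{b_4=b_5=0\},\\
 Z_\rho&=\{\rho=b_4=0\},& Z_\rho'&=\{\rho=b_3=0\},\\
 Z_i&=\{\beta_i=0\}\subset e_i\ \ (i=1,2),& Z_1'&=\{\rho q_1b_5=b_3\}\subset e_1 .
\end{aligned}
\end{equation}
From $P=0$ we read off the linear equivalences
\begin{equation}\label{lin}
 Z_0+Z_0'\sim(3,3)-2e,\qquad Z_\rho+Z_\rho'\sim(3,1),\qquad Z_1+Z_1'\sim e_1 .
\end{equation}

\subsection{The fourfold}

We now extend these data to $B$, keeping $b_2=\rho\tau$ with $\rho$ pulled back from $\P^1\times\P^1$. On $E$ write $z=z_1z_2$, where $z_i$ vanishes on the fiber $e_i$. We require
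\begin{equation}\label{onE}
 b_4|_E=-(z_1\rho\,\varphi+z_2\psi),\qquad \tau|_E=\varphi\,\psi
\end{equation}
for two sections $\varphi,\psi$ on $E$.

Because $b_4$ divides $\tau$ on $e_1$ and $e_2$, equation (\ref{onE}) determines $\varphi$ and $\psi$ on these two fibers. The line bundles of $\varphi$ and $\psi$ push down to $\O(1)\oplus\O(5)\oplus\O(9)$ and $\O(5)\oplus\O(9)\oplus\O(13)$ on $\Gamma$. So any values on two fibers extend to $E$, and we choose general extensions.

This defines $b_4$ and $\tau$ on $S\cup E$. They extend to $B$ by (\ref{van}), since
$$[b_4]-S-E=3M-\zeta+(1,1),\qquad [\tau]-S-E=5M-\zeta+(0,2).$$
Likewise $b_5$ and $b_3$ extend from $S$, since $[b_5]-S=M+(1,1)$ and $[b_3]-S=3M+(3,3)$. We remain free to add
\begin{equation}\label{vary}
 \delta b_5=zb_5',\qquad \delta b_3=zb_3',\qquad \delta b_4=zFb_4',\qquad \delta\tau=zF\tau' .
\end{equation}
The classes of $b_4'$ and $\tau'$ are $2M+(1,1)$ and $4M+(0,2)$, so all four primed sections move without base points. We take them very general.

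\subsubsection*{Smoothness}

Over $S$, the fourfold is smooth by Sections \ref{s:review} and \ref{s:curves}. On $T$ the coordinates $x,d_0,d_1,d_2$ do not vanish, and
\begin{equation}\label{T}
 T:\quad d_3s^2+b_4s+b_2d_4=0,\qquad z=d_3d_4 .
\end{equation}
Away from $S$ this is $\eta^2+b_4\eta+\rho\tau z=0$, with $\eta=d_3s$. We first show that it has finitely many singular points there. Varying $b_4'$ and $\tau'$ confines them to $\{\eta=\rho=0\}\cup\{F=0\}$. The divisor $\{F=0\}\subset B$ is the union of $E$ and a strict transform $\Pi$.

On $\eta=\rho=0$, a singular point has $b_4=\tau=0$. Off $\{F=0\}$ there are finitely many such points, by Bertini's theorem. The locus $\rho=F=0$ consists of four fibers of $E$ and four of $\Pi$. On the former $b_4=-z_2\psi\not\equiv0$, and the latter meet $S$ at points with $b_4\neq0$. So there are finitely many here as well.

On $\{F=0\}$, a singular point has $b_4^2=4b_2z$ and $\eta=-b_4/2$. These conditions are unchanged by (\ref{vary}). They do not hold identically on $E\cap\Pi$, as we see at $z=0$. So they define curves along which $dF$ is generically nonzero. The variation adds $z(\eta b_4'+\rho z\tau')\,dF$ to the differential of the equation. This removes the singularity at a general point of each curve not already in $\{\eta=\rho=0\}$.

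Finally, varying $b_3'$ makes $Y$ smooth off $T$ and away from $S$. A point of $T$ is singular in $Y$ only if it is singular in $T$ and $b_5s+b_3d_4=0$ there. A general $b_3'$ avoids this at the finitely many candidates. Hence $Y$ is smooth. Away from $S$ it differs from its Weierstrass model only by a small resolution over the curve $b_2=b_3=0$. So it is flat, and there is no other nonabelian gauge group.

\subsubsection*{No further $U(1)$}

Restrict $Y$ to a general fiber of $B\to\P^1\times\P^1$. This gives a K3 surface on which $b_5,b_4,b_3,b_2$ are polynomials of degrees $2,3,4,5$. All 18 coefficients are general: the values at $z=0$ by (\ref{data}), and the others by (\ref{vary}). The continuous equivalences are M\"obius maps fixing $z=0$ (two parameters), one scaling, and shifts of $y$ by multiples of $zx$ (two parameters).

The family therefore has 13 moduli, and its very general member has Picard number at most $20-13=7$. The fiber, $\sigma$, $\sigma_1$ and the four $D_i$ already give seven. So the Mordell--Weil rank of $Y$ is one.

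\subsection{Algebraic cycles}\label{s:cycles}

We use three surfaces in $T$. Two are
$$V=\{y=s=0\},\qquad V_\rho=\{y=s=\rho=0\}.$$
The first lies over $b_2=0$, and the second is one of its components. For the third, note that by (\ref{onE}) the equation of $T$ factorizes over $E$ as $(\eta-z_1\rho\varphi)(\eta-z_2\psi)=0$. Let $W$ be the component
\begin{equation}
 W:\quad [s:d_4]=[\rho\varphi:z_2]\quad\text{over }E .
\end{equation}
It is the blow-up of $E$ at the two points $Z_2$. It meets $D_3$ over $e_1$ but $D_4$ over $e_2$. This distinction between two curves homologous in $B$ is what makes the hypercharge flux integral.

For an integer combination $\U$ of these surfaces, let $\varrho=\pi_*\U$ and $\gamma_i=\pi_*(\U\cdot D_i)$. None of them meets $\sigma$, $D_1$, $D_2$, $\Sigma_{10}$ or $\Sigma_m$, because $T$ does not. The remaining data are in Table \ref{t:cycles}.

\begin{table}[h]
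\begin{center}
\begin{tabular}{ccccc}\hline
$\U$ & $\varrho$ & $\gamma_3$ & $\gamma_4$ & $\pi_*(\U\cdot\Sigma_H)$\\ \hline
$W$ & $E$ & $e_1$ & $e_2$ & $Z_1-Z_2$\\
$V_\rho$ & $(3,1)$ & $(3,1)$ & $0$ & $Z_\rho$\\
$V$ & $5\zeta+(7,7)-4E$ & $(7,7)-4e$ & $0$ & $Z_0$\\ \hline
\end{tabular}
\end{center}
\caption{The cycles entering the flux.}\label{t:cycles}
\end{table}

To obtain the last column, note that $T\cap\Sigma_H$ consists of the fibers over $Z_0$. Since $\sigma_1$ has degree one on them, $V$ gives $Z_0$.

The surface $V_\rho$ meets $\Sigma_H$ in one point over each point of $Z_\rho$, and $W$ does so over $Z_1$. At these points $b_5s+b_3\neq0$. So $s$ and the base coordinates are local coordinates on $Y$, and $\Sigma_H=\{z=P=0\}$. The intersections are transversal, because $C_H$ is transversal to $\gamma$ and $e_1$.

Over a point of $Z_2$, the surface $W$ contains the whole fiber of $\Sigma_H$. If two smooth surfaces $A,A'$ in a Calabi--Yau fourfold meet along a smooth reduced curve $C$, the excess intersection formula \cite{Fulton} assigns to it the number
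\begin{equation}\label{excess}
 (K_A+K_{A'})\cdot C-\deg K_C .
\end{equation}
Here $C$ is a $(-1)$-curve in $W$, cut out by $d_3$, and a ruling of $\Sigma_H$. We get $-1-2+2=-1$, as listed.

\subsubsection*{Intersection numbers}

On $T$, equation (\ref{RT}) gives $\sigma_1=2L-S-D_3$ and $T|_T=L-S$. Hence
\begin{equation}\label{Us}
 \pi_*(\U\cdot\sigma_1)=(2L-S)\varrho-\gamma_3,\qquad \U\cdot V=(L-S)\cdot\pi_*(\U\cdot\sigma_1).
\end{equation}
This gives $W\cdot V=17$, $V_\rho\cdot V=32$ and $V^2=188$. The surfaces $W$ and $V_\rho$ meet along the four fibers of $E$ over $\rho=0$, which are $(-1)$-curves in $V_\rho$. So $W\cdot V_\rho=-4$ by (\ref{excess}).

A smooth surface $A\subset Y$ has $A^2=c_2(Y)\cdot A-c_2(A)+K_A^2$. By (\ref{c2}) and (\ref{Us}),
\begin{align*}
 c_2(Y)\cdot\U={}&c_2(B)\varrho+5L(L+S)\varrho+(S-2L)\,\pi_*(\U\sigma_1)\\
 &+2\,\U V-10L\gamma_3-(6L+S)\gamma_4 .
\end{align*}
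The first term follows from adjunction in $B$. We find
\begin{align*}
 c_2(Y)\cdot W&=10+70-38+34-10-6=60,\\
 c_2(Y)\cdot V_\rho&=20+160-80+64-40=124 .
\end{align*}
Now $W$ and $V_\rho$ are Hirzebruch surfaces blown up two and four times. Thus $W^2=60$ and $V_\rho^2=120$, and
\begin{equation}\label{U2}
 (W+V_\rho+V)^2=60+120+188+2(17+32-4)=458 .
\end{equation}

\section{Four dimensional spectrum}

\subsection{The flux}

Consider a cycle
\begin{equation}\label{gen}
 \G=\U-h\varrho+(\sigma_1-h)\,\omega+\sum_{i=1}^4\lambda_iD_i ,
\end{equation}
where $\omega$ is a divisor class of $B$ and the $\lambda_i$ are divisor classes of $S$. Since $h\sigma=0$ and $\U$ misses $\sigma$, it obeys (b). We use $h^2=Lh$, $h\sigma_1=L\sigma_1$, $\pi_*\sigma_1^2=-L$ and $\pi_*(D_iD_j)=-{\sf C}_{ij}S$, with $\sf C$ the Cartan matrix. Together with (\ref{Us}) they give
\begin{align}
 f&=f^0-{\sf C}\lambda,\qquad f^0=(0,\,0,\,\gamma_3+\omega|_S,\,\gamma_4),\label{f}\\
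 \Theta(D)&=(L-S)\varrho D-2L\omega D+(\lambda_3-\gamma_3)\cdot D|_S,\label{Theta}\\
 \G^2&=\U^2-L\varrho^2+2\big[(L-S)\varrho-\gamma_3\big]\omega-2L\omega^2+\sum_i\lambda_i\cdot(f_i^0+f_i).\label{G2}
\end{align}

Our flux $G$ is (\ref{gen}) with
\begin{equation}\label{flux}
\boxed{\begin{gathered}
 \U=-W-V_\rho-V,\qquad \omega=-\tfrac52\zeta-(\tfrac52,\tfrac{19}2)+3E,\\
 (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(\lambda,2\lambda,3\lambda,\mu),\\
 \lambda=-(5,7)+2e_1+3e_2,\qquad \mu=-(\tfrac{15}2,\tfrac{21}2)+3e_1+4e_2 .
\end{gathered}}
\end{equation}
From Table \ref{t:cycles},
$$\varrho=-5\zeta-(10,8)+3E,\qquad \gamma_3=-(10,8)+3e_1+4e_2,\qquad \gamma_4=-e_2 .$$
Then (\ref{f}) gives $f_1=f_2=0$ and
$$ f_3=\gamma_3+\omega|_S-4\lambda+\mu=e_1-e_2,\qquad f_4=\gamma_4+3\lambda-2\mu=0 .$$
This is (c).

For (a), note that $\omega-\frac12S$ and $\mu-\frac12S|_S$ are integral. So modulo integral classes $G\equiv\frac12S(\sigma_1-h+D_4)$. By (\ref{c2}), $\frac12c_2(Y)\equiv\frac12S(\sigma_1+h-D_4)$. Their sum is the integral class $S\sigma_1$. This proves the full quantization condition.

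Tables \ref{t:matter} and \ref{t:cycles} now give
\begin{align}
 \pi_*(G\cdot\Sigma_{10})&=2\lambda-\mu=-(\tfrac52,\tfrac72)+e_1+2e_2,\nonumber\\
 \pi_*(G\cdot\Sigma_m)&=\omega-\lambda=(\tfrac52,-\tfrac52)+e_1,\label{push}\\
 \pi_*(G\cdot\Sigma_H)&=\omega-3\lambda+\mu-Z_1+Z_2-Z_\rho-Z_0,\nonumber
\end{align}
where $\omega|_S-3\lambda+\mu=(5,1)-2e_2$.

\subsection{Quarks and leptons}

On $C_{10}\cong\P^1$ we have $N_q=(2,3)-e_1-2e_2$, of degree two. Since $\alpha\cdot C_{10}=0$, the same holds for $u^c$ and $e^c$. Each has $(h^0,h^1)=(3,0)$.

On $C_m$ the canonical class is $(3,3)-2e$. Equations (\ref{rule}), (\ref{shift}) and (\ref{push}) give
\begin{equation}
 N_{d^c}=(4,-1)-e_2,\qquad N_l=(4,-1)-e_1 .
\end{equation}
Both have degree $12$, so their index is three. Their Serre duals are the restrictions of $(-1,4)-e-e_i$, with $i=1,2$.

To see that these have no sections, degenerate $C_m$ into two curves of class $H_2$, three of class $(1,1)-e$ and two of class $H_1$. The degree on the first kind is $-1$, so a section vanishes there. On each curve of the second kind it has degree $0$ and two zeros, so it vanishes. On each of the last kind it has degree $4$ and five zeros, so it vanishes too. By semicontinuity, $(h^0,h^1)=(3,0)$ for $d^c$ and $l$ on the general $C_m$.

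\subsection{Higgs doublets and colored Higgses}\label{s:higgs}

On $C_H$ we have $\frac12K_{C_H}=(3,3)-2e$. Using (\ref{lin}) in (\ref{push}), we find
\begin{equation}\label{NH}
 N_{D_H}=H_1-e+\ell_1+Z,\qquad N_{h_u}=H_1-e+\ell_2+Z,
\end{equation}
where
$$Z=Z_\rho'+Z_0'+Z_2+Z_1'$$
consists of $20+2+2+3=27$ points. Both bundles have degree $28=g-1$, so $h^0=h^1$. They differ only in which of the curves $\ell_1,\ell_2$ appears.

We compute $h^1$ by Serre duality. The class $H_1-e$ has no cohomology on $S$, and neither does its dual $K_S-H_1+e$. So the sections of $K_{C_H}-H_1+e$ on $C_H$ are exactly the sections $\Phi$ of $(5,6)-3e$ on $S$, which form a space of dimension 30. Such a $\Phi$ vanishes on $Z$ if and only if
\begin{enumerate}
\item[(i)] on $\gamma$ it is divisible by $b_3$;
\item[(ii)] on $C_{10}$ it is divisible by $b_4$;
\item[(iii)] on $e_2$ it is divisible by $\beta_2$;
\item[(iv)] on $e_1$ it is proportional to $\rho q_1b_5-b_3$.
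\end{enumerate}
Let $\V$ be the space of solutions. It has dimension at least three. It does not depend on $\kappa$ or on the interior coefficients.

Both $\Phi$ and $P$ restrict to cubics on $\ell_i$. By (\ref{NH}),
\begin{equation}\label{count}
\begin{split}
 h^1(N_{D_H})&=\dim\{\Phi\in\V:\ \Phi|_{\ell_1}\in{\mathbb C}\,P|_{\ell_1}\},\\
 h^1(N_{h_u})&=\dim\{\Phi\in\V:\ \Phi|_{\ell_2}\in{\mathbb C}\,P|_{\ell_2}\}.
\end{split}
\end{equation}
We claim that, for general data,
\begin{enumerate}
\item[(A)] no nonzero $\Phi\in\V$ has $\Phi|_{\ell_1}\in{\mathbb C}\,P|_{\ell_1}$;
\item[(B)] no nonzero $\Phi\in\V$ has $\Phi|_{\ell_2}\in{\mathbb C}\,\partial_\kappa P|_{\ell_2}$.
\end{enumerate}
Each claim says that a system of 30 linear equations in 30 unknowns is nondegenerate. This is an open condition wherever $\gamma$ and $C_{10}$ are smooth and the restricted polynomials are nonzero. So one example suffices for each, even if its matter curves are singular.

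In both examples we take
$$\rho=u^3v-1,\qquad b_5=u-v,$$
and keep $b_4$ and $\tau$ general. The sections vanishing on $\gamma$ are $\rho\,(vA+v^2A')$, with $A,A'$ binary quadratic forms. On $\gamma$ we have $v=u^{-3}$, and $\Phi$ becomes a Laurent polynomial in $u$ with exponents from $-18$ to $5$.

\subsubsection*{Proof of (A)}

Take $b_3=v^5$. Condition (i) leaves the exponents $-18,\dots,-15$, so
$$\Phi=\rho\,(vA+v^2A')+c_1v^5+c_2v^6+c_3uv^6+c_4u^2v^6 .$$
Condition (iv) says that $vA$ is proportional to $q_1(u-v)$. The latter has a $u^3$ term, so $A=0$.

Then $\Phi|_{\ell_1}$ vanishes at $\ell_1\cap e_1$, while $P$ does not. So $\Phi|_{\ell_1}=0$. This gives $c_1=c_2=0$ and $A'=uA''$, with $A''$ linear.

Condition (iii) says that $\beta_2$ divides $u^2A''+c_4v^3$. This leaves one parameter in $(A'',c_4)$, besides $c_3$. On $C_{10}$,
$$\Phi(u,u)=A''(1,1)\,(u^8-u^4)+c_3u^7+c_4u^8 .$$
This vanishes identically only for $\Phi=0$, since $\beta_2$ does not divide $u^2(u-v)$. So we have a two-dimensional space of polynomials on $C_{10}$. The two zeros of $b_4$ there can be moved freely by $\beta_0$ and $\beta_1$. Hence (ii) forces $\Phi=0$.

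\subsubsection*{Proof of (B)}

Take $b_3=u^5$. Condition (i) leaves the exponents $2,\dots,5$, so
$$\Phi=\rho\,(vA+v^2A')+c_1u^3+c_2u^4+c_3u^5+c_4u^5v .$$
We have $\partial_\kappa P=\rho\,b_5u^4v$, which restricts to $v^2$ on $\ell_2$. On the other hand,
$$\Phi|_{\ell_2}=c_3+c_4v+A(1,0)\,v^2+A'(1,0)\,v^3 .$$
Thus $c_3=c_4=0$ and $v$ divides $A'$.

Condition (iii) says that $\beta_2$ divides $uA'$, so $A'=0$. Condition (iv) says that $c_1u^3-vA$ is proportional to $q_1(u-v)$, so $A(1,1)=c_1$. Then $\Phi(u,u)=c_1u^7+c_2u^4$, and (ii) gives $c_1=c_2=0$. Finally (iv) gives $A=0$, as before.

\subsubsection*{Final spectrum}

Claim (A) does not involve $\kappa$. It shows that there is no colored Higgs.

By (B), the space $\V$ has dimension exactly three. It maps isomorphically onto a hyperplane in the four-dimensional space of cubics on $\ell_2$, and this hyperplane does not contain $\partial_\kappa P|_{\ell_2}$. Since $P$ is affine in $\kappa$, there is exactly one value $\kappa_*$ at which $P|_{\ell_2}$ lies in the hyperplane. By Section \ref{s:curves}, $P|_{\ell_2}$ is never zero. So (\ref{count}) gives
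\begin{equation}
 h^0(N_{h_u})=h^1(N_{h_u})=\begin{cases}1,&\kappa=\kappa_*,\\ 0,&\kappa\ne\kappa_* .\end{cases}
\end{equation}
The value $\kappa_*$ does not depend on the interior coefficients, so Section 3 applies to it. We set $\kappa=\kappa_*$ and obtain the spectrum (\ref{mssm}), summarized in Table \ref{t:final}. A Higgs pair that appears on a jumping locus is familiar from \cite{BD}; for such jumps in F-theory see \cite{Jump}.

\begin{table}[h]
\begin{center}
\begin{tabular}{cccc}\hline
field & locus & genus & $(h^0,h^1)$\\ \hline
$q,\ u^c,\ e^c$ & $C_{10}$ & $0$ & $(3,0)$\\
$d^c,\ l$ & $C_m$ & $10$ & $(3,0)$\\
$h_u$ and $h_d$ & $C_H$ & $29$ & $(1,1)$\\
colored Higgs & $C_H$ & $29$ & $(0,0)$\\
$({\bf3},{\bf2})_{-5/6}$, adjoints & $S$ & & none\\ \hline
\end{tabular}
\end{center}
\caption{Massless chiral multiplets charged under the Standard Model group.}\label{t:final}
\end{table}

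\subsection{D-term and tadpole}

The three terms of (\ref{Theta}), evaluated with (\ref{triple}), are
\begin{equation}
\begin{array}{c|rrrr}
 D & H_1 & H_2 & \zeta & M\\ \hline
 (L-S)\varrho D & -20 & -22 & -72 & -76\\
 -2L\omega D & 47 & 19 & 78 & 88\\
 (\lambda_3-\gamma_3)\cdot D|_S & -13 & -5 & 0 & -10\\ \hline
 \Theta(D) & 14 & -8 & 6 & 2
\end{array}
\end{equation}
The ample class
\begin{equation}
 J=H_1+3H_2+\zeta+2M
\end{equation}
has $\Theta(J)=0$, which is (d). No charged field needs a vacuum expectation value. The $U(1)_X$ boson is massive. The axion charges $5\Theta$ have greatest common divisor 10, so matter parity survives.

For the tadpole, (\ref{G2}) and (\ref{U2}) give, term by term,
\begin{equation}
 G^2=458-764+462-325+433=264 .
\end{equation}
The Euler number follows from the same formula. By (\ref{c2}),
$$c_2(Y)=\big[c_2(B)-L^2+12Lh\big]+\G',$$
where $\G'$ has the form (\ref{gen}) with $\U=2V$ and $\omega=S-2L$, and its $\lambda_i$ are the coefficients of $D_i$ in (\ref{c2}). The two parts are orthogonal by (b). Using $c_2(B)L=24$, the square of the first is $120L^3+576=4176$. The square of the second is
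$$\G'^2=752-1848-728-236-228=-2288 .$$
So $c_2(Y)^2=1888$. Since $\chi(\O_Y)=2$, the Riemann--Roch theorem gives $\chi(Y)=3c_2(Y)^2-1440=4224$. Therefore
\begin{equation}
 n_3=176-132=44 ,
\end{equation}
which is (e). This completes the proof of the result.

\subsubsection*{A check from anomalies}

The singlet surface has class $\Sigma_1=\sigma_1[b_3]-\sigma_1R$. Using (\ref{Us}), the net number of $\nu^c$ is
$$G\cdot\Sigma_1=\U\cdot\sigma_1\cdot[b_3]-\omega\,[b_2][b_3]=-771+822=51 .$$
The Green--Schwarz relations \cite{CGK} for the charge $X/5$, summed over all left-handed fermions, are
$$\sum\frac X5=6\,\Theta(L),\qquad \sum\Big(\frac X5\Big)^3=3\,\Theta\big(2L-\tfrac65S\big).$$
The left sides are $6-9+51$ and $\frac{30-405}{125}+51$, both equal to $48$. Since $\Theta(L)=8$ and $\Theta(S)=0$, the right sides are also $48$. The mixed anomaly with $SU(5)$ vanishes, in agreement with $\Theta(S)=0$. None of these relations was used in choosing the flux.

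\section{Outlook}

We have obtained a compact F-theory vacuum whose visible sector has the gauge group, the massless charged fields and the matter parity of the MSSM. The six pairs of doublets and six pairs of colored Higgses of \cite{Choi} are replaced by one pair of doublets. The flux is given as a cycle, so its integrality and the full charged spectrum are derived rather than inferred from indices.

As in other constructions, there are also fields neutral under the Standard Model. These are the moduli, the fields on the 44 D3-branes, which we take at general points, and the singlets. We computed only the net number of singlets, 51. Their Majorana masses are allowed by matter parity and could come from instantons.

Several questions are left open. We have not stabilized the moduli. In particular, the $\mu$-term vanishes because of the choice $\kappa=\kappa_*$, and we have no dynamical reason for that choice. The geometry has two $E_6$ points and four $SO(12)$ points on $C_{10}$, which support the up-type and down-type Yukawa couplings, but we have not evaluated them. The threshold corrections of hypercharge flux \cite{DW2} are present, and matter parity does not forbid dimension five proton decay.

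It also remains to find the exact spectrum when $SU(3)$ and $SU(2)$ lie on separate surfaces, as in \cite{Choi,QSM}. There the hypercharged singlets live on a curve in the bulk of the base, and their vectorlike pairs must be removed as well.

\end{document}
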